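\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}[theorem]{Open Problem}
\DeclareMathOperator{\sn}{sn}
\newcommand{\dsn}{\overrightarrow{\sn}}
\newcommand{\Lad}{\mathsf{L}}
\newcommand{\Dou}{\mathsf{D}}
\newcommand{\Bun}{\mathsf{B}}
\newcommand{\Cro}{\mathsf{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Directed Acyclic Graphs Excluding Four Minors\\ Have Constant Stack Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jungeblut, Merker and Ueckerdt [TheoretiCS, 2025] proved that the acyclic orientations of outerplanar graphs have bounded stack number, and that those of $2$-trees do not. We extend their theorem to a characterization that covers every minor-closed class. The acyclic orientations of the graphs in such a class have bounded stack number if and only if the class excludes a member of each of four explicit families of planar graphs: closed ladders, double trees, bundles and crowns.

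None of the four families can be omitted, so there are exactly four minimal minor-closed classes on which the stack number is unbounded. Within treewidth~$2$, double trees are the only obstruction.
\end{abstract}

\section{Introduction}

Given an ordering $\prec$ of the vertices of a graph, two edges $uv$ and $u'v'$ \emph{cross} if their endpoints alternate, as in $u\prec u'\prec v\prec v'$. A set of pairwise non-crossing edges is a \emph{stack}, and a set of $t$ pairwise crossing edges is a \emph{$t$-twist}. The \emph{stack number} $\sn(D)$ of a directed acyclic graph (DAG) $D$ is the least number of stacks into which its edges can be partitioned, over all topological orderings of $D$. For an undirected graph $G$, its \emph{directed stack number} $\dsn(G)$ is the largest stack number of an acyclic orientation of $G$.

Very simple graphs can have large directed stack number. Take a directed path $\ell_1,\dots,\ell_k,r_1,\dots,r_k$ and add the edges $\ell_ir_i$. The only topological ordering turns the added edges into a $k$-twist. Heath, Pemmaraju and Trenk~\cite{HPT} conjectured in 1999 that nothing of this kind happens in outerplanar graphs. This was confirmed by the following theorem.

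\begin{theorem}[Jungeblut, Merker, Ueckerdt~\cite{JMU}]\label{thm:jmu}
Every outerplanar graph $G$ satisfies $\dsn(G)\le 24776$.
\end{theorem}

The same paper shows that the directed stack number is unbounded on graphs of treewidth~$2$. Both classes are closed under minors, which raises the question of exactly which minor-closed classes satisfy an analogue of Theorem~\ref{thm:jmu}.

\subparagraph{Our results.}
We answer this question completely. For $k\ge2$ consider the following four planar graphs.
\begin{itemize}
\item The \emph{closed ladder} $\Lad_k$ consists of a path $\ell_1,\dots,\ell_k,r_1,\dots,r_k$ and the edges $\ell_ir_i$ for $1\le i\le k$.
\item The \emph{double tree} $\Dou_k$ consists of two copies of the complete binary tree of height $k$, with an edge between each two corresponding leaves.
\item The \emph{bundle} $\Bun_k$ consists of two vertices $s,t$ and $k$ disjoint triangles $a_ib_ic_i$, where $s$ is adjacent to all $a_i$ and $b_i$, and $t$ is adjacent to all $b_i$ and $c_i$.
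\item The \emph{crown} $\Cro_k$ arises from the complete binary tree of height $k$ by adding, for each edge, a \emph{tip} adjacent to both its endpoints, and then an \emph{apex} adjacent to all tips.
\end{itemize}
In each family, every member is a minor of the next one.

\begin{theorem}\label{thm:upper}
For every $k$ there is a constant $c_k$ such that $\dsn(G)\le c_k$ for every graph $G$ that contains none of $\Lad_k$, $\Dou_k$, $\Bun_k$, $\Cro_k$ as a minor.
\end{theorem}

\begin{theorem}\label{thm:lower}
For each of the four families, the class of all minors of its members has unbounded directed stack number. None of these four classes is contained in another.
\end{theorem}

Together, the two theorems give the characterization.

\begin{corollary}\label{cor:main}
A minor-closed class has bounded directed stack number if and only if it excludes some closed ladder, some double tree, some bundle and some crown. The four classes in Theorem~\ref{thm:lower} are precisely the minimal minor-closed classes of unbounded directed stack number.
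\end{corollary}

The graphs $\Lad_3$, $\Bun_2$ and $\Cro_2$ have a $K_4$ minor, and $\Dou_2$ has a $K_{2,3}$ minor. So Theorem~\ref{thm:upper} contains the boundedness statement of Theorem~\ref{thm:jmu}, which is not used in its proof. Our improvement concerns the range of graphs only: the constants $c_k$ are very large, and we do not improve the numerical bound for outerplanar graphs.

Under common restrictions a single family decides the matter. The following is immediate from the properties of the families listed at the end of Section~\ref{sec:lower}.

\begin{corollary}\label{cor:special}
Let $\mathcal C$ be a minor-closed class.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\mathcal C$ has treewidth at most $2$, then $\dsn$ is bounded on $\mathcal C$ if and only if $\mathcal C$ excludes a double tree. In particular, DAGs of treewidth $2$ and bounded pathwidth have bounded stack number.
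\item If $\mathcal C$ excludes some $K_{2,t}$, then $\dsn$ is bounded on $\mathcal C$ if and only if $\mathcal C$ excludes a closed ladder.
\item If $\mathcal C$ excludes a path, then $\dsn$ is bounded on $\mathcal C$ if and only if $\mathcal C$ excludes a bundle.
\end{enumerate}
\end{corollary}

\subparagraph{Organization of the paper.}
After a review of related work, Section~\ref{sec:prelim} collects the notation and the known results that we use. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\subsection{Related Work}

\subparagraph{Stack layouts of directed acyclic graphs.}
Without edge directions, four stacks suffice for all planar graphs~\cite{Yan}, and hence for our four families. The directed problem goes back to Nowakowski and Parker~\cite{NoPa} and to Heath, Pemmaraju and Trenk~\cite{HPT}, who treated trees and unicyclic graphs. Constant bounds are known for several classes defined by restricting the orientation, such as two-terminal series-parallel DAGs~\cite{DDLW}, upward planar $3$-trees~\cite{FFR,NP}, and subclasses of outerplanar DAGs~\cite{BDMN,NP}. Planar DAGs of bounded treewidth are also the subject of Schneider's thesis~\cite{Sch}.

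The closest work is~\cite{JMU}. The closed ladder is the standard example recalled there, and our lower bound for double trees uses a variant of the $2$-trees constructed there. We also take from it a lemma on interleaved triangles and the idea of nesting blocks around a cut vertex. Placing a subgraph in two groups around the endpoints of an edge follows the inductive schemes of N\"ollenburg and Pupyrev~\cite{NP}. Our layout of forests adapts the breadth-first ordering known from queue layouts~\cite{HR}. The use of binary trees in our lower bounds is in the spirit of Pupyrev's result that an ordering with few stacks and few queues forces small pathwidth~\cite{Pup}.

\subparagraph{Excluded minors.}
Many graph parameters are bounded on a minor-closed class exactly when the class excludes members of a few families; see the survey~\cite{PPT}. We rely on one such result, the description of graphs without long ladder minors by Huynh, Joret, Micek, Seweryn and Wollan~\cite{HJMSW}.

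\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a vertex set $C$, we write $N(C)$ for the set of its neighbors outside $C$. We identify a subgraph with its vertex set when convenient.

\subparagraph{Minors and blocks.}
A \emph{model} of $H$ in $G$ consists of disjoint connected \emph{branch sets}, one for each vertex of $H$, such that adjacent vertices have adjacent branch sets. If $H$ has two distinguished \emph{roots}, the model is \emph{rooted at $(u,v)$} if their branch sets contain $u$ and $v$, respectively. A \emph{ladder} with $n$ rungs is the $2\times n$ grid, and its two rows are its \emph{rails}.

A \emph{block} is a bridge or a maximal $2$-connected subgraph. Blocks of the second kind are \emph{nontrivial}. The \emph{branch} of a block $B$ of $H$ at a vertex $v\in B$ is the component of $H-E(B)$ containing $v$. The branches of $B$ are pairwise disjoint. Suppose that $H$ is connected and rooted at a vertex $p$. The \emph{top} of $B$ is the vertex whose branch contains $p$, and the other vertices of $B$ are its \emph{lower} vertices. Each $u\ne p$ is a lower vertex of exactly one block, and $H_u$ denotes the branch of this block at $u$. We put $H_p=H$. Any two of the graphs $H_u$ are nested or disjoint.

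Let $\cD_1$ be the class of forests. Let $\cD_{d+1}$ be the class of graphs in which every block has a vertex whose deletion from the block leaves a graph in $\cD_d$. By induction, $\cD_d$ is minor-closed, is contained in $\cD_{d+1}$, and has treewidth at most $d$. A graph lies in $\cD_d$ if all its blocks do. We say that the graphs in $\cD_d$ have \emph{bounded block treedepth}.

\begin{theorem}[Huynh et al.~{\cite[Theorem 1]{HJMSW}}]\label{thm:ladder}
For every $n$ there is a $d$ such that every graph without a ladder with $n$ rungs as a minor lies in $\cD_d$.
\end{theorem}

The original statement gives a vertex coloring with boundedly many colors in which every connected subgraph without a cut vertex has a uniquely colored vertex. Deleting that vertex from each block, and inducting on the number of colors, gives the form above.

\begin{theorem}[Tutte~\cite{Tut}]\label{thm:tutte}
Every $2$-connected graph $G$ has a tree-decomposition in which adjacent bags share exactly two vertices, and the torso of each bag is a minor of $G$ that is $3$-connected or a cycle.
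\end{theorem}

Here the torso of a bag is the subgraph it induces, with an edge added on each pair that it shares with an adjacent bag.

\begin{theorem}[Robertson, Seymour~\cite{RS}]\label{thm:ep}
Consider a family of connected vertex sets in a graph of treewidth at most $w$. If it has no $n+1$ disjoint members, then some set of at most $n(w+1)$ vertices meets all its members.
\end{theorem}

\subparagraph{Twists and pinned vertices.}
The \emph{twist number} of an ordering is the size of its largest twist.

\begin{theorem}[Davies~\cite{Dav}]\label{thm:davies}
Under an ordering of twist number at most $r$, where $r\ge2$, the edges can be partitioned into $O(r\log r)$ stacks.
\end{theorem}

Every stack is outerplanar and hence $2$-degenerate. So the edges of a graph with such an ordering can be oriented with out-degrees $O(r\log r)$. We use these auxiliary orientations only to select one endpoint of each edge.

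Every acyclic orientation is induced by some ordering $<$ of the vertices. A \emph{rearrangement} of $<$ is an ordering that agrees with $<$ on the two endpoints of every edge. For $X\subseteq V(G)$, let $\tau(G,X)$ be the least $t$ such that every ordering $<$ of $V(G)$ has a rearrangement of twist number at most $t$ that also agrees with $<$ on $X$. We call the vertices of $X$ \emph{pinned} and write $\tau(G)=\tau(G,\emptyset)$. By Theorem~\ref{thm:davies}, bounding $\dsn(G)$ is equivalent to bounding $\tau(G)$.

Passing to a subgraph or unpinning vertices does not increase $\tau$. Two orderings that agree on their common vertices have a common extension. Hence, if $V(G_1)\cap V(G_2)\subseteq X$, then
\begin{equation}\label{eq:union}
\tau(G_1\cup G_2,X)\le\tau(G_1,X\cap V(G_1))+\tau(G_2,X\cap V(G_2)).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $G=G_0\cup\dots\cup G_n$, where each $G_i$ shares at most one vertex with the union of the earlier graphs. Orderings of the $G_i$ of twist number at most $r$ have a common extension of twist number at most $r+1$. In particular, $\tau(G)$ exceeds the largest value of $\tau$ on a block of $G$ by at most one.
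\end{lemma}

\begin{proof}
Insert the graphs one at a time. Replace the shared vertex $v$ by the whole ordering of $G_i$, or append this ordering if no vertex is shared. Given a twist, consider the last $G_i$ that contributes to it. An edge of an earlier graph crosses an edge of $G_i$ only if it is incident to $v$, and a twist has at most one such edge.
\end{proof}

\section{Excluding Four Minors Gives Constant Stack Number}\label{sec:upper}

Fix $k\ge3$, and let $\cG$ be the minor-closed class of graphs with no $\Lad_k$, $\Dou_k$, $\Bun_k$ or $\Cro_k$ minor. In this section, \emph{bounded} means bounded by a function of $k$ and of the numerical parameters in the statement at hand.

Each excluded minor has its own role. Without closed ladders, the $3$-connected parts of a graph have bounded block treedepth. We lay out graphs of bounded block treedepth by repeatedly pinning vertices. Here the absence of bundles lets us combine the components of the unpinned part, and the absence of crowns limits the branching of its blocks. Finally we glue along $2$-separators, where the absence of double trees limits the branching. We begin with the gluing operations.

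\subsection{Gluing Along Edges}

A \emph{split} of an ordered graph is a partition of its vertices into an initial segment $S$ and a final segment $T$, its two \emph{sides}. The edges between $S$ and $T$ are its \emph{rungs}. Let $st$ be a rung with $s\in S$ and $t\in T$. We call $s$ a \emph{pivot} if no vertex of $S$ after $s$ is incident to a rung. Symmetrically, $t$ is a pivot if no vertex of $T$ before $t$ is incident to a rung.

An \emph{edge-tree} is a rooted tree whose nodes are graphs, with the following properties. Every node $H$ other than the root has a \emph{base edge} $e_H$, which is an edge of both $H$ and its parent. The node $H$ and its descendants meet the other nodes only in the endpoints of $e_H$. Siblings have distinct base edges, and $e_H$ is disjoint from the base edge of the parent of $H$, if there is one.

\begin{lemma}\label{lem:edge}
Let the nodes of an edge-tree have orderings of twist number at most $r$, where each node agrees with its parent on its base edge. Suppose that every non-root node $H$ has a split in which $e_H$ is a rung, with one endpoint of $e_H$ designated as a pivot, such that
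\begin{enumerate}[label=(\roman*),nosep]
\item no base edge of a child of $H$ is a rung of $H$, and
\item every vertex is the non-designated endpoint of at most $\delta$ base edges.
\end{enumerate}
Then the orderings have a common extension whose twist number is bounded in terms of $r$ and $\delta$. It arises from the ordering of the root by replacing each vertex $v$ by an interval $I(v)\ni v$. For a child of the root with base edge $st$, the side containing $s$ lies in $I(s)$ and the side containing $t$ lies in $I(t)$.
\end{lemma}

\begin{proof}
We work from the root downwards. Let $v$ be a vertex of a node $P$ that is not an endpoint of $e_P$. Let $H_1,\dots,H_n$ be the children of $P$ whose base edges contain $v$, numbered by non-decreasing length of these edges in the ordering of $P$. In the side of $H_i$ containing $v$, let $L_i$ and $R_i$ be the sequences of vertices before and after $v$. Replace $v$ by
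\[
L_n,\dots,L_1,\;v,\;R_1,\dots,R_n .
\]
Every vertex is treated exactly once. Let $I(v)$ be the interval that eventually arises from $v$. The resulting ordering extends all given ones.

Regard each base edge as an edge of the parent only. For a node $H$, let $E_H$ consist of the edges of $H$ that are not rungs (all its edges if $H$ is the root) and of the rungs of its children. These sets partition the edges.

First consider a twist within $E_H$. It has at most $r$ edges of $H$. Rungs of two children of $H$ can cross only if their base edges cross or share an endpoint. So the base edges of the contributing children include no $r+1$ disjoint ones, and are covered by $2r$ vertices. Let $v$ be one of these vertices. The children with $v$ as non-designated endpoint contribute at most $\delta r$ edges. Suppose that $H_i$ and $H_j$, with $i<j$, both have pivot $v$ and that their base edges leave $v$ in the same direction. Then, apart from rungs incident to $v$, every rung of $H_j$ encloses every rung of $H_i$. Thus the children with pivot $v$ contribute at most $2r+1$ edges. The twist therefore has at most $r'=r+2r(\delta r+2r+1)$ edges.

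Now let $M$ be any twist. Choose $f\in M\cap E_H$ with $H$ as deep as possible. If $H$ is the root, then $|M|\le r'$. Otherwise let $P$ be its parent. By (i), both endpoints of $f$ lie in $I(v)$ for one endpoint $v$ of $e_H$. So every edge of $M$ has an endpoint in $I(v)$. At most one is incident to $v$. By the choice of $H$, each of the others lies in $E_P$, or lies in $E_{H'}$ for a child $H'$ of $P$ and has both endpoints in $I(v)$. Edges of the latter kind that belong to different children do not cross, by the nested arrangement around $v$. Hence $|M|\le2r'+1$.
\end{proof}

The next lemma handles a chain of graphs that are glued along their rungs, or at single vertices. A \emph{chain} is a sequence $Q_1,\dots,Q_n$ of ordered graphs with splits $(S_i,T_i)$ such that $S=\bigcup S_i$ and $T=\bigcup T_i$ are disjoint, only consecutive graphs intersect, and $Q_i,Q_{i+1}$ share at most one vertex $s_i\in S$ and at most one vertex $t_i\in T$. We may also name vertices $s_0\in S_1$, $t_0\in T_1$, $s_n\in S_n$ and $t_n\in T_n$, provided that always $s_{i-1}\ne s_i$ and $t_{i-1}\ne t_i$. We call $Q_i$ \emph{$S$-blocked} if $s_{i-1}$ and $s_i$ are both defined and $s_{i-1}\prec s_i$. It is \emph{$T$-blocked} if $t_{i-1}$ and $t_i$ are both defined and $t_i\prec t_{i-1}$.

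\begin{lemma}\label{lem:chain}
Suppose that the graphs of a chain have twist number at most $r$, and that no two consecutive ones are blocked on the same side. Then their orderings have a common extension of twist number at most $3r$ in which $S$ precedes $T$. Moreover, the following statements and their mirror images for $T$ hold.
\begin{enumerate}[label=(\alph*),nosep]
\item If $s_0$ is defined and $Q_1$ is not $S$-blocked, then the vertices of $S$ after $s_0$ belong to $Q_1$ only.
\item If $s_0$ and $s_n$ are defined and some $Q_i$ is not $S$-blocked, then $s_n\prec s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We divide $S$ into groups, starting with an empty current group and treating $i=1,\dots,n$ in turn. If $Q_i$ is $S$-blocked, add $S_i$ to the current group. Otherwise, add $s_{i-1}$ and the vertices of $S_i$ after it to the current group (nothing if $s_{i-1}$ is undefined), and open a new current group with the rest of $S_i$. In both cases $s_i$, if defined, lies in the current group after step $i$. So the groups partition $S$.

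Each group is a union of linearly ordered sets of which only consecutive ones intersect, in at most one vertex. Order it by any common extension, and arrange the groups from right to left. Treat $T$ symmetrically, with its groups from left to right, and place $S$ before $T$. This extends all given orderings, and (a) and (b) hold by construction.

If $j\ge i+3$, then a new group is opened on each side in step $i+1$ or $i+2$. Hence $S_j\prec S_i\prec T_i\prec T_j$, and no edge of $Q_i$ crosses an edge of $Q_j$. So every twist lies in three consecutive graphs.
\end{proof}

\subsection{Gluing Along Pinned Vertices}

Let $X\subseteq V(G)$. An \emph{$X$-strand} is a model $(Z_1,Z_2,Z_3)$ of a triangle in $G-X$ for which there are $x_1,\dots,x_4\in X$ with $\{x_1,x_2\}\cap\{x_3,x_4\}=\emptyset$ such that
\[
x_1\in N(Z_1),\qquad x_2,x_3\in N(Z_2),\qquad x_4\in N(Z_3).
\]

\begin{lemma}\label{lem:few}
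If $G\in\cG$ and $|X|\le m$, then $G$ has at most $(k+1)m^4$ disjoint $X$-strands.
\end{lemma}

\begin{proof}
Otherwise $k+2$ disjoint strands use the same $(x_1,\dots,x_4)$. Contract one of them together with $x_1,x_2$, and another together with $x_3,x_4$. With the remaining strands this gives $\Bun_k$.
\end{proof}

\begin{lemma}\label{lem:strand}
Any three vertices of a nontrivial block lie in different branch sets of some triangle model in that block.

Moreover, let $B$ be a nontrivial block of $G-X$, and let $u_1,\dots,u_4\in B$ satisfy $u_1\ne u_2$, $u_3\ne u_4$ and $\{u_1,u_2\}\ne\{u_3,u_4\}$. Suppose that the branch at $u_i$ has a neighbor $x_i\in X$, where $\{x_1,x_2\}\cap\{x_3,x_4\}=\emptyset$. Then the component of $G-X$ containing $B$ contains an $X$-strand.
\end{lemma}

\begin{proof}
By Menger's theorem, $B$ contains two disjoint paths from $\{u_1,u_2\}$ to $\{u_3,u_4\}$, and one of them has an edge. After exchanging indices within the pairs, this path $P$ joins $u_1$ to $u_4$, and the other path $P'$ joins $u_2$ to $u_3$. As $B$ is $2$-connected, two distinct vertices of $P$ are joined to $P'$ by paths whose inner vertices avoid $P\cup P'$. Add these inner vertices to $P'$ to form $Z_2$. Cut $P$ between the two vertices to form $Z_1\ni u_1$ and $Z_3\ni u_4$. The case $u_2=u_3$ gives the first statement. Adding the branches at the $u_i$ to these sets gives the second.
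\end{proof}

The pinned vertices divide an ordering into gaps. In a component without strands, we can move vertices between gaps until each block uses only two.

\begin{lemma}\label{lem:two}
Let $K$ be a component of $G-X$ that contains no $X$-strand. Let $\prec$ be an ordering of $K\cup X$ with $X=\{x_1\prec\dots\prec x_m\}$, and let $\varphi_0(v)$ be the number of vertices of $X$ before $v$. Then there is a map $\varphi\colon V(K)\to\{0,\dots,m\}$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item for every edge $uv$ of $K$ with $u\prec v$ we have $\varphi(u)\le\varphi(v)$, with equality if $\varphi_0(u)=\varphi_0(v)$,
\item for every edge $vx_i$ with $v\in K$ we have $\varphi(v)<i$ if and only if $v\prec x_i$, and
\item $\varphi$ takes at most two values on each block of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\varphi_0$ satisfies (a) and (b). Among all such maps, choose $\varphi$ to minimize $\sum_B|\varphi(B)|$, summed over the blocks of $K$. Suppose that $\varphi$ takes at least three values on a block $B$. Let $j$ be one of them that is neither the smallest nor the largest.

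For $v\in B$, let $J_v$ be the maximal interval of $\{0,\dots,m\}$ that contains $\varphi(v)$ and contains no pair $\{i-1,i\}$ for which $x_i$ is a neighbor of the branch at $v$. On this branch, we may replace all values in $J_v$ by one fixed element of $J_v$. This preserves (a) within the branch, preserves (b), and increases the number of values on no block of the branch.

Suppose that the intervals $J_v$ with $\varphi(v)\le j$ have a common element. Then they have a common element $c\le j$. Perform the replacement with $c$ in all these branches. On $B$, the values up to $j$ become $c$ and the others stay. So (a) still holds and $|\varphi(B)|$ decreases, a contradiction.

Hence there are $u_1,u_2\in B$ with values at most $j$ and $\max J_{u_1}<\min J_{u_2}$. By maximality of the intervals, the branches at $u_1$ and $u_2$ have neighbors in $\{x_1,\dots,x_j\}$, namely those with indices $\max J_{u_1}+1$ and $\min J_{u_2}$. Also $\varphi(u_1)<j$. Symmetrically, there are distinct $u_3,u_4\in B$ with values at least $j$ whose branches have neighbors in $\{x_{j+1},\dots,x_m\}$. As $u_1\notin\{u_3,u_4\}$, Lemma~\ref{lem:strand} gives an $X$-strand in $K$, a contradiction.
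\end{proof}

\begin{lemma}\label{lem:parallel}
Let $G\in\cG$ and $|X|=m$. If $\tau(G[K\cup X],X)\le r$ for every component $K$ of $G-X$, then $\tau(G,X)$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:few}, boundedly many components contain a strand. By~\eqref{eq:union} we may assume that none does. Given $<$, take for each component $K$ a rearrangement $\prec_K$ of $G[K\cup X]$ that agrees with $<$ on $X$ and has twist number at most $r$. Let $\varphi_0$ and $\varphi$ be as in Lemma~\ref{lem:two}.

Every cycle of $G-X$ lies in a block, so $\varphi$ changes along an even number of its edges. We can therefore give signs to the vertices of $G-X$ such that adjacent vertices have equal signs exactly when they have equal values of $\varphi$. A \emph{class} consists of all vertices with a given value and a given sign. Order $X$ by $<$, and place the two classes with value $j$ one after the other between $x_j$ and $x_{j+1}$. Enumerate the components of $G-X$. Within a positive class list the components in increasing order, and within a negative class in decreasing order. The vertices of one component $K$ within one class are ordered by $\prec_K$. By (a) and (b), this is a rearrangement of $<$.

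A twist has at most $m$ edges incident to $X$. Sort its other edges by the classes and $\varphi_0$-values of their left and right endpoints. This gives boundedly many types, and it suffices to show that at most $r$ edges have the same type.

Crossing edges inside one class belong to the same component $K$ and also cross in $\prec_K$. Now consider a type with two different classes. These have opposite signs, so edges of this type from different components are nested. Thus all its edges in the twist come from one component $K$. By (a), their left and right endpoints have different $\varphi_0$-values. So all left endpoints precede all right endpoints in $\prec_K$ as well, and these edges form a twist in $\prec_K$.
\end{proof}

Let $U\subseteq V(G)$ be such that every component $C$ of $G-U$ has $|N(C)|\le2$. The \emph{torso} $G\langle U\rangle$ arises from $G[U]$ by adding an edge on each such set $N(C)$ of size two. It is a minor of $G$.

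\begin{lemma}\label{lem:torso}
Let $G\in\cG$, let $U$ be as above, and let $X\subseteq U$. If $\tau(G\langle U\rangle,X)\le r$, and $\tau(G[C\cup N(C)],N(C))\le r$ for every component $C$ of $G-U$, then $\tau(G,X)$ is bounded.
\end{lemma}

\begin{proof}
Given $<$, rearrange the torso with $X$ pinned. For every pair $e$ of the form $N(C)$, let $H_e$ consist of the edge $e$ and all graphs $G[C\cup e]$ with $N(C)=e$. By Lemma~\ref{lem:parallel}, $H_e$ has a rearrangement of bounded twist number. These graphs are the children of the torso in an edge-tree.

Take an auxiliary orientation of the torso with bounded out-degrees, and designate the head of each $e$. It becomes a pivot if we split $H_e$ directly next to it, on the side facing the other endpoint of $e$. Now apply Lemma~\ref{lem:edge}. Finally, add the components with at most one neighbor by Lemma~\ref{lem:cut}.
\end{proof}

\subsection{Graphs of Bounded Block Treedepth}

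\begin{proposition}\label{prop:btd}
For all $d$ and $m$, the value $\tau(G,X)$ is bounded over all $G\in\cG$ and $X\subseteq V(G)$ with $|X|\le m$ and $G-X\in\cD_d$.
\end{proposition}

The proof is by induction on $d$, for all $m$ simultaneously. The following lemma is the base case.

\begin{lemma}\label{lem:forest}
If $G-X$ is a forest and $|X|=m$, then $\tau(G,X)\le 4(m+1)^2+m+2$.
\end{lemma}

\begin{proof}
Given $<$, let $\varphi(v)$ be the number of vertices of $X$ before $v$. A \emph{cluster} is a maximal subtree of $G-X$ on which $\varphi$ is constant. By Lemma~\ref{lem:cut}, each cluster has a rearrangement of twist number at most $2$. Contracting the clusters gives a forest. Root its components, and let $V_i$ be the union of the clusters of depth $i$.

Order the sets $V_0,V_1,\dots$ in turn, keeping each cluster consecutive and in its rearranged order. The clusters of $V_{i+1}$ are sorted in the reverse order of their unique neighbors in $V_i$. In the gap of $X$ with value $j$, first place the vertices with $\varphi=j$ from $V_0,V_2,V_4,\dots$, and then those from $\dots,V_5,V_3,V_1$. This is a rearrangement of $<$, and it divides $V(G)\setminus X$ into $2(m+1)$ intervals.

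Consider two disjoint edges between clusters whose parent endpoints lie in a common interval and whose child endpoints lie in a common interval. They appear in opposite orders in the two intervals, so they do not cross. Hence a twist has at most $4(m+1)^2$ edges between clusters. It also has at most two edges within clusters and at most $m$ edges incident to $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:btd}]
Assume the proposition for $d$. By pinning one more vertex we obtain:
\begin{itemize}
\item[$(\ast)$] $\tau(G,X)$ is bounded if $G\in\cG$, the size of $X$ is bounded, and $G-X$ is a subgraph of a single block of a graph in $\cD_{d+1}$.
\end{itemize}
In the next three claims, $G\in\cG$ has a vertex $x$ with $H=G-x\in\cD_{d+1}$. We call $H$ a \emph{string} from $c_0$ to $c_n$ if it is connected with blocks $B_1,\dots,B_n$, and there are distinct vertices $c_0,\dots,c_n$ with $c_{i-1},c_i\in B_i$.

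\begin{claim}\label{cl:string}
If $H$ is a string from $c_0$ to $c_n$, then $\tau(G,\{x,c_0,c_n\})$ is bounded.
\end{claim}

Let $<$ be given. If $c_0$ and $c_n$ lie on the same side of $x$, number the string such that $c_0$ lies between $c_n$ and $x$. By $(\ast)$, each $G[B_i\cup\{x\}]$ has a rearrangement of bounded twist number with $x,c_{i-1},c_i$ pinned. Deleting $x$ leaves a split of $B_i$ at the position of $x$. So the blocks form a chain, with $c_i$ in the role of $s_i$ if $c_i<x$ and of $t_i$ otherwise.

Consecutive blocked blocks are blocked on the same side. In a maximal run of them, read backwards, no block is blocked. Merge each such run into one ordered graph by Lemma~\ref{lem:chain}. In the resulting chain no two consecutive graphs are blocked, so the lemma applies again. Reinsert $x$ between the two sides, which raises the twist number by at most one.

It remains to check the order of $c_0$ and $c_n$ when they are on the same side. By our numbering, not all blocks are blocked on that side. So Lemma~\ref{lem:chain}(b) places $c_0$ between $c_n$ and $x$, as required. This proves Claim~\ref{cl:string}.

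\begin{claim}\label{cl:apex}
For every vertex $p\ne x$, the value $\tau(G,\{p,x\})$ is bounded.
\end{claim}

By Lemma~\ref{lem:cut} we may assume that $H$ is connected. Root it at $p$. We define graphs $\Gamma_j$ with two roots, called the \emph{head} and the \emph{apex}. The graph $\Gamma_0$ is a single edge. To obtain $\Gamma_{2h+1}$ from $\Gamma_{2h}$, add a new head and a tip that form a triangle with the old head, and join the tip to the apex. To obtain $\Gamma_{2h+2}$, take two copies of $\Gamma_{2h+1}$ and identify their heads and their apexes. Then $\Gamma_{j}$ contains $\Cro_k$ for $j\ge2k$.

The \emph{rank} $\rho(u)$ of $u\in H$ is the largest $j$ such that $G[H_u\cup\{x\}]$ has a model of $\Gamma_j$ rooted at $(u,x)$. It is $-1$ if $H_u$ contains no neighbor of $x$. All ranks are less than $2k$, and the top of a block has rank at least that of each lower vertex.

We use induction on $j=\rho(p)$. If $j=-1$, then $x$ is isolated, and $(\ast)$ and Lemma~\ref{lem:cut} apply. Let $j\ge0$. Let $U$ be the set of vertices of rank $j$, and let $\mathcal B$ be the set of blocks with a lower vertex in $U$. Let $V'$ consist of $p$, $x$ and the vertices of these blocks.

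Each component $C$ of $G-V'$ is the union of the branches at the lower vertices of one block $B\notin\mathcal B$, and $N(C)\subseteq\{u,x\}$ for the top $u$ of $B$. Apply Lemma~\ref{lem:torso} to $G[C\cup\{u,x\}]$ and the set $B\cup\{x\}$. The torso is handled by $(\ast)$. The components are handled by induction, since the lower vertices of $B$ have rank less than $j$. So $\tau(G[C\cup\{u,x\}],\{u,x\})$ is bounded. By Lemma~\ref{lem:torso} again, it suffices to bound $\tau(G',\{p,x\})$ for $G'=G\langle V'\rangle$. We may assume that $\mathcal B\neq\emptyset$.

Suppose that $j$ is odd. Among the blocks with a common top $u$ there is at most one lower vertex of rank $j$. Indeed, for two such vertices, contracting these blocks into $u$ would combine two models of $\Gamma_j$ into a model of $\Gamma_{j+1}$. So $G'-x$ is a string starting at $p$, and Claim~\ref{cl:string} applies.

Suppose that $j$ is even. Let $B\in\mathcal B$ have a lower vertex $u\in U$. If another lower vertex $u'$ had nonnegative rank, we could take a triangle model in $B$ that separates the top, $u$ and $u'$, by Lemma~\ref{lem:strand}. Using $H_{u'}$ to join the tip to $x$ would give the top rank at least $j+1$. So the other lower vertices have rank $-1$ and are not adjacent to $x$ in $G'$. Consequently, each component of $G'-(U\cup\{x\})$ lies in one block and has at most two neighbors, and $G'\langle U\cup\{x\}\rangle-x$ is a forest. Lemmas~\ref{lem:torso} and~\ref{lem:forest} together with $(\ast)$ finish the proof of Claim~\ref{cl:apex}.

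\begin{claim}\label{cl:ends}
If $H$ is connected, then $\tau(G,\{x,c,c'\})$ is bounded for all distinct $c,c'\in H$.
\end{claim}

Take the torso on $x$ and the blocks that contain an edge of a fixed $c$--$c'$ path in $H$. After deleting $x$ it is a string from $c$ to $c'$. Every component outside it is adjacent only to $x$ and one further vertex. So Claim~\ref{cl:ends} follows from Lemma~\ref{lem:torso} and the two previous claims.

\medskip
We turn to the general case, where $G\in\cG$, $|X|\le m$ and $G-X\in\cD_{d+1}$.

\step{Removing parts with two neighbors.}
Choose an inclusion-minimal set $U\supseteq X$ such that every component of $G-U$ has at most two neighbors, of which at most one lies in $X$. Claim~\ref{cl:apex} applies to these components. By Lemma~\ref{lem:torso} we may replace $G$ by $G\langle U\rangle$, noting that $G\langle U\rangle-X$ is a minor of $G-X$. After this replacement we have:
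\begin{itemize}
\item[$(\dagger)$] Every nonempty set $C\subseteq V(G)\setminus X$ has at least three neighbors, or two neighbors in $X$.
\end{itemize}
Indeed, a set $C$ violating $(\dagger)$ in the torso could have been removed from $U$.

\step{Removing the strands.}
Let $H=G-X$, which has treewidth at most $d+1$. By Lemma~\ref{lem:few} and Theorem~\ref{thm:ep}, a set $Z\subseteq V(H)$ of bounded size meets all $X$-strands. By Lemma~\ref{lem:parallel}, it suffices to bound $\tau(G_K,X\cup Z)$ for each component $K$ of $H-Z$, where $G_K=G[K\cup X\cup Z]$. Fix such a component. It contains no $X$-strand.

A \emph{portal} is a nonempty intersection of $K$ with a block of $H$ that meets $Z$. For each $z\in Z$, at most one block containing $z$ meets $K$, so there are at most $|Z|$ portals. Portals are connected, and together they contain all neighbors of $Z$ in $K$. A block of $K$ that shares an edge with a portal is contained in it. Hence, for a block of $K$ not contained in a portal, each portal lies in a single branch.

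\step{Choosing a root.}
Given a root of $K$, call a nontrivial block \emph{wild} if it has distinct lower vertices $u,u'$ such that $K_u$ and $K_{u'}$ have neighbors $a\in X$ and $a'\in X$, respectively, with $a\ne a'$. We claim that for some root at most one block is wild.

Start with any root. If there is a wild block, choose one, $B^*$, whose lower branches contain no wild block, and move the root to a vertex of $B^*$. The blocks in these branches keep their tops and are still not wild. For every other block $B\ne B^*$, the branch at its new top $p$ contains the former lower branches of $B^*$. It thus has two distinct neighbors $b,b'\in X$. Suppose that $B$ is wild, with $u,u',a,a'$ as above. After possibly exchanging $b$ and $b'$, we have $\{a,b\}\cap\{b',a'\}=\emptyset$. Lemma~\ref{lem:strand} for $(u,p,p,u')$ then gives an $X$-strand in $K$, a contradiction. This proves the claim, and we fix such a root.

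\step{The remaining blocks lie on few strings.}
Call a block of $K$ \emph{ordinary} if it is nontrivial, not wild and not contained in a portal. Let $B$ be ordinary. Call a lower vertex $u$ \emph{active} if $K_u$ has a neighbor in $X\cup Z$.

At least two lower vertices of $B$ are active. Otherwise the branches at all lower vertices but one, omitting the active one if it exists, form a set violating $(\dagger)$. Moreover, some lower branch of $B$ contains a portal. Otherwise no lower branch has a neighbor in $Z$. As $B$ is not wild, the lower branches would then have only one neighbor in $X$ altogether, and their union would violate $(\dagger)$.

At most $|Z|$ ordinary blocks have portals in two different lower branches. Every other ordinary block $B$ has a unique lower vertex $u_B$ such that the set $\Pi(B)$ of portals contained in $K_{u_B}$ is nonempty. Any two of these sets are nested or disjoint, so there are at most $2|Z|$ distinct ones. Fix one of them, $\Pi$. List the blocks with $\Pi(B)=\Pi$ as $B_1,\dots,B_n$, in decreasing order of the nested graphs $K_{u_B}$. If $n\ge2$, put
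\[
c=u_{B_1},\qquad c'=u_{B_n},\qquad V_\Pi=\bigl(V(K_c)\setminus V(K_{c'})\bigr)\cup\{c'\}.
\]
The set $V_\Pi$ is connected and contains $B_2,\dots,B_n$. Every portal that meets $K_c$ lies in $K_{c'}$. So the \emph{interior} $V_\Pi\setminus\{c,c'\}$ has no neighbor in $Z$.

The block $B_1$ has an active lower vertex other than $c$. Its branch contains no portal and hence has a neighbor $a\in X$. As $B_1$ is not wild, $K_c$ has no neighbor in $X\setminus\{a\}$. So the interior of $V_\Pi$ has no neighbors other than $a,c,c'$. By Claim~\ref{cl:ends}, the value $\tau(G[V_\Pi\cup\{a\}],\{a,c,c'\})$ is bounded.

\step{Applying the induction hypothesis.}
The interior of $V_\Pi$ is disjoint from every other set $V_{\Pi'}$. Indeed, the graphs $K_c$ for disjoint $\Pi$ and $\Pi'$ are disjoint, and if $\Pi'\subsetneq\Pi$, then $V_{\Pi'}$ lies in the graph $K_{c'}$ belonging to $\Pi$.

Let $G^\circ$ arise from $G_K$ by deleting all interiors. Pin $X$, $Z$ and all the vertices $c,c'$. What remains unpinned of a nontrivial block of $K$ lies in a portal, in the wild block, in an ordinary block with portals in two lower branches, or in one of the blocks $B_1$. These are boundedly many graphs, and each is a subgraph of a block of $H$. By pinning at most one further vertex of $G^\circ$ in each, we make the unpinned part of $G^\circ$ lie in $\cD_d$. The induction hypothesis now applies to $G^\circ$.

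The graph $G_K$ is the union of $G^\circ$ and boundedly many graphs $G[V_\Pi\cup\{a\}]$, which overlap only in pinned vertices. By~\eqref{eq:union}, $\tau(G_K,X\cup Z)$ is bounded.
\end{proof}

\subsection{A Constant Upper Bound}

Two more lemmas prepare the proof of Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:3conn}
A $3$-connected graph $G$ that contains a ladder with $k(3k^2+2)$ rungs as a minor also contains $\Lad_k$ as a minor.
\end{lemma}

\begin{proof}
It suffices to find a model of a ladder with at least $k$ rungs, and a connected set disjoint from it that is adjacent to both ends of both rails.

In the given model, unite the two branch sets of each rung. Extend these sets to a partition of $V(G)$ into connected sets $A_1,A_2,\dots$, numbered along the ladder. If an edge joins $A_i$ and $A_j$ with $j-i>k$, we use the rungs strictly between them and the set $A_i\cup A_j$.

Otherwise, unite $k$ consecutive sets at a time into connected sets $U_1,\dots,U_n$, where $n=3k^2+2$. Edges between different sets $U_i$ join only consecutive ones. By Menger's theorem there are three disjoint paths from $U_1$ to $U_n$ with no inner vertices in $U_1\cup U_n$. Each of them meets every $U_i$. So for $1<i<n$, the set $U_i$ contains a path that joins two of the three paths and has no inner vertex on any of them. At least $k^2$ of these connections join the same two paths $P_1,P_2$. By the Erd\H{o}s--Szekeres theorem, $k$ of them meet $P_1$ and $P_2$ in the same order or in opposite orders. Together with the interiors of $P_1$ and $P_2$ they give a ladder with $k$ rungs. The third path together with $U_1\cup U_n$ is the required connected set.
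\end{proof}

\begin{lemma}\label{lem:bond}
Let $Q$ be a connected graph with an ordering of twist number at most $r$, and let $v$ be an endpoint of an edge $e$. Then the ordering has a rearrangement of twist number at most $3r$ with a split in which both sides are connected, $e$ is a rung, and $v$ is a pivot.
\end{lemma}

\begin{proof}
Let $e=st$ with $s\prec t$. By symmetry assume $v=s$. Let $C$ be the component containing $s$ of the subgraph induced by $\{u:u\preceq s\}$. Let $T$ be the component of $Q-C$ containing $t$, and let $S=V(Q)\setminus T$. Both $S$ and $T$ are connected. Every edge between them goes from a vertex of $C$ to a vertex after $s$.

List $S$ and then $T$, each in the given order. This is a rearrangement in which $s$ is a pivot. Among the edges within $S$, among those within $T$, and among the rungs, the crossings are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
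Let $G\in\cG$, and let $<$ be an ordering of $V(G)$. By Theorem~\ref{thm:davies}, it suffices to find a rearrangement of bounded twist number. By Lemma~\ref{lem:cut} we may assume that $G$ is $2$-connected. Take the tree-decomposition from Theorem~\ref{thm:tutte}. By Lemma~\ref{lem:3conn} and Theorem~\ref{thm:ladder}, all its torsos lie in $\cD_d$ for some bounded $d$.

\step{Cutting $G$ into pieces.}
Choose an edge $e_0$ of $G$, and root the decomposition at a bag containing it. We build an edge-tree whose nodes we call \emph{pieces}. In each step we are given a pair $e=\{s,t\}$ and some subtrees of the decomposition whose top bags contain $e$. Initially these are $e_0$ and the whole tree.

The vertex set of the next piece $Q$ is the union of all bags in these subtrees that contain $s$ or $t$. Each remaining subtree is attached to one of these bags along a pair disjoint from $e$. Group the remaining subtrees by this pair, and let each group recursively define a child of $Q$. The edges of $Q$ are those induced in $G$, its base edge $e_Q=e$, and the base edges of its children.

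Let $G_Q$ be the subgraph of $G$ induced by $Q$ and its descendants. As $G$ is $2$-connected, $G_Q$ is connected. If $Q$ is not the root piece, then the endpoints of $e_Q$ are joined by a path with all inner vertices in $G_Q$, and also by one with no inner vertex in $G_Q$. It follows that every piece is a connected minor of $G$.

Any two bags of $Q$ share at most one vertex besides $s$ and $t$. So every block of $Q-\{s,t\}$ is a subgraph of a torso, and $Q-\{s,t\}\in\cD_d$. By Proposition~\ref{prop:btd}, $\tau(Q)$ is bounded.

Give every piece an auxiliary orientation with out-degrees at most a bounded $\delta$. The \emph{default pivot} of a non-root piece is the head of its base edge in the orientation of its parent. Apart from $e_0$, all base edges containing a vertex $v$ belong to children of the topmost piece containing $v$. So $v$ is the non-default endpoint of at most $\delta$ of them.

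\step{Ranks.}
We define graphs $\Delta_j$ with two roots. The graph $\Delta_0$ is a single edge. To obtain $\Delta_{2h+1}$ from $\Delta_{2h}$, attach a new pendant vertex to each root and make the new vertices the roots. To obtain $\Delta_{2h+2}$, take two copies of $\Delta_{2h+1}$ and identify corresponding roots. Then $\Delta_{2h}$ is the double tree of height $h$. The \emph{rank} of a piece $Q$ is the largest $j$ such that $G_Q$ has a model of $\Delta_j$ rooted at the endpoints of $e_Q$. It lies between $0$ and $2k-1$.

\begin{claim}\label{cl:rank}
Let a piece $Q$ of rank $j$ have a split with connected sides in which $e_Q$ is a rung. Then all children whose base edges are rungs have rank at most $j$, and at most one has rank $j$.
\end{claim}

Let $e_Q=st$, and let $S\ni s$ and $T\ni t$ be the sides. Let $\hat S$ consist of $S$ and the graphs $G_{Q'}$ for all children $Q'$ with base edge inside $S$. Define $\hat T$ likewise. These sets are disjoint and connected in $G$.

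Let $Q'$ be a child whose base edge is a rung $s't'$, with $s'\in S$. The graph $G_{Q'}$ meets $\hat S\cup\hat T$ only in $s'$ and $t'$. Adding $\hat S$ and $\hat T$ to the root branch sets of a model in $G_{Q'}$ gives a model rooted at $(s,t)$. So $Q'$ has rank at most $j$.

Suppose that $j$ is odd and that two such children have rank $j$. Then the same operation merges their models into a model of $\Delta_{j+1}$, a contradiction. Suppose that $j$ is even and that $Q'$ has rank $j$. Recall that $s'\ne s$ and $t'\ne t$. The component of $G[\hat S]-s'$ containing $s$ and the component of $G[\hat T]-t'$ containing $t$ serve as new pendant roots. This again gives $\Delta_{j+1}$, and Claim~\ref{cl:rank} follows.

\step{Merging pieces into layers.}
A \emph{layer} is the union of the pieces in a subtree of the edge-tree. Its base edge is that of its topmost piece. Its \emph{exits} are the base edges of the pieces outside the subtree whose parents are inside.

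\begin{claim}\label{cl:layer}
Let $Q$ be a piece and $v$ an endpoint of $e_Q$. There is a layer with topmost piece $Q$ that has a rearrangement of $<$ of bounded twist number, and a split in which $e_Q$ is a rung, $v$ is a pivot, and no exit is a rung.
\end{claim}

We use induction on the rank $j$ of $Q$. Let $e_Q=s_0t_0$ with $s_0<t_0$, and by symmetry assume $v=s_0$. We construct pieces $Q_1=Q,Q_2,\dots$ of rank $j$, where $Q_i$ has base edge $s_{i-1}t_{i-1}$ with $s_{i-1}<t_{i-1}$. Given $Q_i$, take a rearrangement of $<$ on $Q_i$ of bounded twist number. Apply Lemma~\ref{lem:bond} with pivot $s_{i-1}$ if $i$ is odd and with pivot $t_{i-1}$ if $i$ is even. If a child of rank $j$ has a rung as its base edge, call it $Q_{i+1}$. Otherwise stop.

These pieces form a chain. If $i$ is odd, then $s_i$ is an endpoint of a rung and differs from the pivot $s_{i-1}$. So $s_i\prec s_{i-1}$, and $Q_i$ is not $S$-blocked. Symmetrically, $Q_i$ is not $T$-blocked if $i$ is even. Lemma~\ref{lem:chain} orders the union of the chain with bounded twist number and a split $(S,T)$. By part (a) of that lemma, $s_0$ is a pivot of this split.

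By Claim~\ref{cl:rank}, every other child of a piece $Q_i$ whose base edge is a rung has rank less than $j$. For each such child, take the layer given by induction for its default pivot. Attach all these layers to the chain by Lemma~\ref{lem:edge}, applied to an edge-tree with two levels. The twist number stays bounded.

Split the result into the intervals $I(u)$ with $u\in S$ and those with $u\in T$. The rungs of this split are the rungs of the chain and of the attached layers. So no exit is a rung. An attached layer has a base edge $s't'$ that is a rung of the chain with $s'\in S\setminus\{s_0\}$. Hence $s'\prec s_0$, and the whole left side of that layer precedes $s_0$. Thus $s_0$ is still a pivot. As $j<2k$, this proves Claim~\ref{cl:layer}.

\step{Gluing the layers.}
Apply Claim~\ref{cl:layer} to the root piece with any pivot. Then apply it repeatedly to the piece at each exit, with its default pivot. This partitions the pieces into layers, and the layers again form an edge-tree. No exit is a rung, and default pivots are used throughout. So conditions (i) and (ii) of Lemma~\ref{lem:edge} hold. The common extension given by that lemma is a rearrangement of $<$ on $G$ of bounded twist number.
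\end{proof}

\section{The Four Families Force Unbounded Stack Number}\label{sec:lower}

A set of disjoint triangles $u_i\prec v_i\prec w_i$ is \emph{well-interleaved} if all $u_i$ precede all $v_j$, and all $v_i$ precede all $w_j$.

\begin{lemma}[Jungeblut, Merker, Ueckerdt~{\cite[Section 4]{JMU}}]\label{lem:tri}
An ordering with $k^3$ well-interleaved triangles contains a $k$-twist.
\end{lemma}

Crowns and double trees are both handled by the following consequence.

\begin{lemma}\label{lem:tree}
Let an ordered graph contain a complete binary tree of height $2k^3$. Suppose that each edge of the tree lies in a triangle whose third vertex comes after all vertices of the tree, and that these third vertices are distinct. Then there is a $k$-twist.
\end{lemma}

\begin{proof}
We show that in every ordering of a complete binary tree of height $2h$, some $h$ disjoint edges pass over a common point of the line. This is clear for $h=1$. For the induction step, take three of the four subtrees rooted at grandchildren of the root. Induction gives points $g_1\le g_2\le g_3$ for them. The first subtree has a vertex left of $g_2$, and the third has a vertex right of $g_2$. The path between these two vertices avoids the second subtree, so it provides one more disjoint edge over $g_2$.

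For $h=k^3$, the triangles on these edges are well-interleaved, and Lemma~\ref{lem:tri} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each family and each $k$, we give an acyclic orientation of a minor of a member in which every topological ordering contains a $k$-twist.

\step{Closed ladders.}
This is the example from the introduction.

\step{Bundles.}
Orient $\Bun_{k^3}$ according to an ordering in which all $a_i$ come first, followed by $s$, all $b_i$, $t$, and all $c_i$. The directed paths $a_i\to s\to b_j\to t\to c_l$ make the triangles well-interleaved in every topological ordering.

\step{Crowns.}
In $\Cro_{2k^3+1}$, direct the tree towards its root, and direct all edges between the tree and the tips towards the tips. Choose a tip $y$ adjacent to the root. Direct its edge to the apex towards the apex, and direct all other edges at the apex away from it. This orientation is acyclic. In every topological ordering, all tips other than $y$ come after the whole tree. Apply Lemma~\ref{lem:tree} to the subtree at a child of the root.

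\step{Double trees.}
We define DAGs $W_h$ with two roots $a,b$ and an edge $a\to b$. The graph $W_0$ is this edge. The graph $W_{h+1}$ consists of the edge $a\to b$, two copies of $W_h$ with roots $a_1,b_1$ and $a_2,b_2$, and the edges
\[
a_i\to a,\qquad b\to b_i,\qquad a\to b_i\qquad(i=1,2).
\]
The vertices of type $a$ form a complete binary tree of height $h$ directed towards its root. Those of type $b$ form one directed away from its root. All other edges go from the first tree to the second. So $W_h$ is acyclic, and the first tree precedes the second in every topological ordering. Each edge $a_ia$ of the first tree forms a triangle with its own vertex $b_i$. Lemma~\ref{lem:tree} thus applies to $W_{2k^3}$.

It remains to see that $W_h$ is a minor of a double tree. Consider the graphs with two roots that have a model in some double tree, rooted at the roots of its two trees. A double tree of height $h+1$ contains two disjoint double trees of height $h$, whose roots are adjacent to its own. So this class of graphs is closed under two operations: identifying the corresponding roots of two members, and replacing a root by a new pendant neighbor.

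Start from a copy of $W_h$. Move the root $a_i$ to a pendant vertex $a$, add the edge $ab_i$ in parallel, and move the root $b_i$ to a pendant vertex $b$. Two such graphs and the edge $ab$, with their roots identified, form $W_{h+1}$. By induction, every $W_h$ lies in the class.

\step{The four classes are incomparable.}
For each family we give a minor-closed property that holds for all its members and fails for large members of the other three.

Double trees have treewidth $2$, whereas $\Lad_3$, $\Bun_2$ and $\Cro_2$ have $K_4$ minors.

Bundles have no path on more than $11$ vertices, whereas the other families contain arbitrarily long paths.

Deleting the apex of a crown leaves a graph whose blocks are triangles. So every minor of a crown can be made free of $K_4-e$ minors by deleting at most one vertex. This fails for $\Lad_6$, $\Dou_3$ and $\Bun_2$.

Finally, closed ladders have no $K_{2,9}$ minor, whereas the other families contain every $K_{2,t}$ as a minor. To see the first statement, arrange the rungs $\ell_ir_i$ cyclically, so that every connected set meets a cyclic interval of rungs. A $K_{2,t}$ minor yields disjoint connected sets $U,U'$ and $t$ further vertices adjacent to both. The rung containing such a vertex does not meet both $U$ and $U'$. It therefore lies outside one of the two intervals and directly next to it. There are at most four such rungs, so $t\le8$.
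\end{proof}

\section{Conclusion and Open Problems}

Corollary~\ref{cor:main} determines all minor-closed classes whose acyclic orientations have bounded stack number. Two questions suggest themselves.

Our constant $c_k$ results from nested inductions and grows very quickly. The lower bounds in Section~\ref{sec:lower} are only polynomial in the index of the family member.

\begin{open}
Can $c_k$ in Theorem~\ref{thm:upper} be chosen polynomial in $k$?
\end{open}

The orientations that we use for double trees, bundles and crowns all have vertices of degree larger than three. The characterization might therefore change if contractions are restricted.

\begin{open}
Which classes closed under topological minors have bounded directed stack number? In particular, is it bounded on graphs of treewidth $2$ and maximum degree $3$?
\end{open}

\end{document}
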